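\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\B}[1]{\mathbf{#1}}

\begin{document}
\title{\bf\Large An elementary upper bound for lattice covering by spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof that $\R^n$ has a lattice covering by equal Euclidean spheres with density $O\big(n\ln^{5/3}n\big)$. This implies the bound $O\big(n\ln^{1.85837...}n\big)$ of Gao, Liu, Pikhurko and Sun. The argument consists of averaging in finite groups, and it does not use the Rogers--Schmidt estimate for random lattices.
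\end{abstract}

\section{Introduction}

Write $B_r^n$ for the closed Euclidean ball (a \emph{sphere}, for short) of radius $r$ around the origin of $\R^n$. A lattice $\Lambda\subseteq\R^n$ with covolume $\det(\Lambda)$ gives a \emph{lattice covering} $(\Lambda,B_r^n)$ if $\Lambda+B_r^n=\R^n$. The \emph{density} of this covering is $\vol(B_r^n)/\det(\Lambda)$. The lattice covering problem is to estimate
\begin{align*}
 \Theta_n\coloneqq\inf\left\{\frac{\vol(B_r^n)}{\det(\Lambda)}\colon \Lambda+B_r^n=\R^n\right\};
\end{align*}
the books~\cite{CS99,Rog64} give the background.

Coxeter--Few--Rogers~\cite{CFR59} proved that $\Theta_n\ge(\e^{-3/2}+o(1))n$. In the other direction, Rogers~\cite{Rog59} obtained $\Theta_n=O(n\ln^{\alpha}n)$ with $\alpha\coloneqq\frac12\log_2(2\pi\e)=2.0471...$\,. This stood until Gao--Liu--Pikhurko--Sun~\cite{GLPS} showed that
\begin{align}\label{equ:GLPS}
 \Theta_n=O\big(n\ln^{\beta}n\big),\quad\text{where}\quad
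 \beta\coloneqq\frac12\log_2\left(\frac{8\pi\e}{3\sqrt3}\right)=1.85837...\,.
\end{align}

Stronger results, valid for all convex bodies, have appeared since. Li--Liu~\cite{LL} lowered the general bound $O(n^2)$ of Ordentlich--Regev--Weiss~\cite{ORW} to $n\ln n\,(\ln\ln n)^{10/3+o(1)}$, and a preprint of OpenAI~\cite{OAI} reaches $O(n\ln n)$. Both analyse Gaussian weights on Boolean cubes, combined with a finite-field Kakeya theorem in~\cite{LL} and with a hierarchy of blocks in~\cite{OAI}. Each of the proofs in~\cite{Rog59,GLPS,LL,OAI} also starts from an estimate of Rogers~\cite{Rog58} and Schmidt~\cite{Sch58} for the proportion of space that a random lattice leaves uncovered.

Our aim is a simple proof of~\eqref{equ:GLPS} that needs none of these tools. It gives a somewhat smaller exponent, although it does not match~\cite{LL,OAI}.

\begin{theorem}\label{THM:main}
There is an absolute constant $C$ such that
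\begin{align*}
 \Theta_n\le Cn\ln^{5/3}n\quad\text{for all } n\ge2.
\end{align*}
\end{theorem}

As $5/3<\beta$, Theorem~\ref{THM:main} contains the main theorem of~\cite{GLPS}.\footnote{The case $n=1$ has to be omitted from both statements, because $\ln 1=0$.} The only outside facts used in the proof are Stirling's formula and Bertrand's postulate.

We follow Rogers' plan of completing an almost covering by adding a few dimensions. In~\cite{GLPS}, the lattice in the added dimensions must be \emph{robust}: every sphere of the given radius has to contain all vertices of a fundamental parallelepiped. We ask only for many of the vertices. The lattice $\Z^k$ is then good enough, with radius $\sqrt k/2$ instead of $\sqrt k$, and all the extra dimensions can be added in one step.

\begin{lemma}\label{LEMMA:vertices}
Let $\ell\ge1$ be an integer and $k\coloneqq4\ell$. For every $\B w\in\R^k$ there is $\B u\in\Z^k$ such that at least $\frac14\binom{4\ell}{\ell}$ points of $\B u+\{0,1\}^k$ lie within distance $\sqrt\ell$ of $\B w$.
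\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:vertices}]
After an integer translation and sign changes of coordinates, we may assume that $\B w\in[0,1/2]^k$. We take $\B u=\B 0$. Let $\B v_1,\ldots,\B v_4$ be the indicator vectors of a uniformly random ordered partition of $\{1,\ldots,k\}$ into four sets of size $\ell$. Then
\begin{align*}
 \sum_{j=1}^4\|\B v_j-\B w\|^2=\sum_{i=1}^k\big((1-w_i)^2+3w_i^2\big)
 =\sum_{i=1}^k\big(1-2w_i(1-2w_i)\big)\le4\ell,
\end{align*}
so some $\B v_j$ is always within distance $\sqrt\ell$ of $\B w$. Each $\B v_j$ is uniformly distributed over the $\binom{4\ell}{\ell}$ vertices with exactly $\ell$ ones. By the union bound, at least a quarter of these vertices are within distance $\sqrt\ell$ of $\B w$.
\end{proof}

Section~\ref{SEC:main} derives Theorem~\ref{THM:main} from an almost covering, which is constructed in Section~\ref{SEC:almost}. In Section~\ref{SEC:remarks} we note that a reader who accepts the two lemmas of Rogers quoted in~\cite{GLPS} can skip Section~\ref{SEC:almost}, and then obtains the exponent $4/3$.

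\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}

We need two lemmas. The first is a finite substitute for the Rogers--Schmidt estimate. It is weaker than that estimate by a factor $\ln m$ in the exponent, a loss that we can afford.

\begin{lemma}\label{LEMMA:almost}
There is a constant $c>0$ with the following property. For every sufficiently large $m$ there are a real $R\ge m^2$, a finite abelian group $G$ and a homomorphism $\psi\colon\Z^m\to G$ such that
\begin{align*}
 |G|\le m^{3m},\qquad \frac{\vol(B_R^m)}{|G|}\le\frac{m}{\ln m},
 \qquad\text{and}\qquad
 \frac{|G\setminus\psi(\Z^m\cap B_R^m)|}{|G|}\le\e^{-cm/\ln m}.
\end{align*}
\end{lemma}

The second lemma applies Rogers' squaring step~\cite[Lemma~3]{Rog59} to a function rather than a set. Potentials of this kind are familiar from coding and hashing~\cite{GHSZ,JKZ}. For lattice coverings one appears in~\cite[Section~3]{OAI}, where it is traced to a note of Li and Liu; a related simultaneous choice of shifts is made in~\cite{LL}.

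\begin{lemma}\label{LEMMA:shifts}
Let $k\ge1$ be an integer, $s>0$ and $0<\delta\le1$. Suppose that a subset $X$ of a finite abelian group $G$ satisfies $|G\setminus X|\le\delta|G|$, and that $2^{2^k}\delta^s|G|<1$. Then there is a homomorphism $\phi\colon\Z^k\to G$ such that
\begin{align*}
 X+\phi(S)=G\quad\text{for every } S\subseteq\{0,1\}^k \text{ with } |S|\ge s.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{LEMMA:shifts}]
Let $f_0$ equal $1$ on $X$ and $1/\delta$ on $G\setminus X$, so that its mean $\E f_0$ is at most $2$. If $x$ and $g$ are independent and uniform in $G$, then so are $x$ and $x-g$. Hence we can choose $g_1,\ldots,g_k\in G$ in turn so that the functions
\begin{align*}
 f_i(x)\coloneqq f_{i-1}(x)\,f_{i-1}(x-g_i)\quad\text{satisfy}\quad \E f_i\le(\E f_{i-1})^2.
\end{align*}
With $\phi(\B z)\coloneqq z_1g_1+\cdots+z_kg_k$, this gives
\begin{align*}
 f_k(x)=\prod_{\B v\in\{0,1\}^k}f_0\big(x-\phi(\B v)\big)\quad\text{and}\quad \E f_k\le2^{2^k}.
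\end{align*}
All factors are at least $1$, so if $|S|\ge s$ and $x\notin X+\phi(S)$, then $f_k(x)\ge\delta^{-s}$. By Markov's inequality, the proportion of such $x$ is at most $2^{2^k}\delta^s<1/|G|$. Thus there are none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Every $\Theta_n$ is finite, so it is enough to treat large $n$. Let $\ell$ be the least integer with $9^\ell\ge\ln^2n$, and put
\begin{align*}
 k\coloneqq4\ell,\qquad m\coloneqq n-k=(1-o(1))n,\qquad s\coloneqq\frac14\binom{4\ell}{\ell}.
\end{align*}
Since $\binom{4\ell}{\ell}^{1/\ell}\to256/27>9$, we have $s/\ln^2n\to\infty$. Also, $2^k\le81^\ell\le81\ln^4n$.

Take $R$, $G$ and $\psi$ from Lemma~\ref{LEMMA:almost}, and let $A\coloneqq\Z^m\cap B_R^m$ and $\delta\coloneqq\e^{-cm/\ln m}$. For large $n$,
\begin{align*}
 \ln\big(2^{2^k}\delta^s|G|\big)\le81\ln^4n-\frac{csm}{\ln m}+3m\ln m<0,
\end{align*}
so Lemma~\ref{LEMMA:shifts} applies to $X\coloneqq\psi(A)$. With the resulting $\phi$, define
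\begin{align*}
 \Lambda\coloneqq\left\{(\B y,\B z)\in\Z^m\times\Z^k\colon\psi(\B y)+\phi(\B z)=0\right\}.
\end{align*}
As $\psi(A)+\phi(\{0,1\}^k)=G$, the lattice $\Lambda$ is the kernel of a homomorphism from $\Z^n$ onto $G$. Hence $\det(\Lambda)=|G|$.

We claim that, with $\rho\coloneqq R+\sqrt m$,
\begin{align}\label{equ:cylinder}
 \Lambda+\big(B_\rho^m\times B_{\sqrt\ell}^k\big)=\R^n.
\end{align}
Let $(\B x,\B w)\in\R^m\times\R^k$, and pick $\B y\in\Z^m$ with $\|\B x-\B y\|\le\sqrt m$. Lemma~\ref{LEMMA:vertices} provides $\B u\in\Z^k$ and $S\subseteq\{0,1\}^k$ with $|S|\ge s$ such that every point of $\B u+S$ is within distance $\sqrt\ell$ of $\B w$. Since $\psi(A)+\phi(S)=G$, there are $\B a\in A$ and $\B v\in S$ with
\begin{align*}
 \psi(\B a)+\phi(\B v)=-\psi(\B y)-\phi(\B u).
\end{align*}
Then $(\B y+\B a,\B u+\B v)\in\Lambda$, while $\|\B x-\B y-\B a\|\le\rho$ and $\|\B w-\B u-\B v\|\le\sqrt\ell$. This proves~\eqref{equ:cylinder}.

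The linear map $T(\B x,\B w)\coloneqq(\sqrt m\,\B x/\rho,\,2\B w)$ takes the cylinder in~\eqref{equ:cylinder} to $B_{\sqrt m}^m\times B_{\sqrt k}^k\subseteq B_{\sqrt n}^n$. Therefore $(T(\Lambda),B_{\sqrt n}^n)$ is a lattice covering. To compute its density, let $\nu_d\coloneqq\vol(B_{\sqrt d}^d)$. Stirling's formula gives $\nu_d=(1+o(1))(2\pi\e)^{d/2}/\sqrt{\pi d}$, and $R\ge m^2$ gives $(\rho/R)^m=1+o(1)$. Thus
\begin{align*}
 \Theta_n\le\frac{\nu_n}{2^k(\sqrt m/\rho)^m|G|}
 =\frac{\nu_n}{2^k\nu_m}\cdot\frac{\vol(B_\rho^m)}{|G|}
 \le(1+o(1))\left(\frac{\pi\e}{2}\right)^{2\ell}\frac{n}{\ln n}.
\end{align*}
Finally, $(\pi\e/2)^2=18.23...<18.72...=9^{4/3}$ and $9^\ell<9\ln^2n$. So $(\pi\e/2)^{2\ell}=O(\ln^{8/3}n)$, and the theorem follows.
\end{proof}

\section{Proof of Lemma~\ref{LEMMA:almost}}\label{SEC:almost}

We take $\psi$ to be a random linear map modulo a prime, as is usual for lattices built from codes~\cite{Loe97}. We analyse it with a simple form of Schmidt's sieve~\cite{Sch58}, that is, inclusion--exclusion over independent sets (see also~\cite[Section~3]{Kla26}). The input to the sieve is that the span of a few random points of a sphere rarely contains another one; compare~\cite{GHK} for Hamming balls.

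Throughout, $m$ is large. Fix a prime $p$ with $8m^2<p\le16m^2$. As $R$ goes from $m^2$ to $2m^2$, the volume of $B_R^m$ grows by the factor $2^m>p$. So we can fix $R\in[m^2,2m^2]$ such that
\begin{align*}
 \vol(B_R^m)=p^j\cdot\frac{m}{10^4\ln m}
\end{align*}
for some positive integer $j$. Here $j\le m$, because $\vol(B_R^m)\le(2R)^m<p^m$. Hence $G\coloneqq\F_p^j$ satisfies the first two inequalities of the lemma.

A sphere of radius $r\ge m^2/2$ in $\R^m$, with any centre, contains between $\vol(B_{r-\sqrt m}^m)$ and $\vol(B_{r+\sqrt m}^m)$ integer points, that is, $(1+o(1))\vol(B_r^m)$ of them. In particular, $A\coloneqq\Z^m\cap B_R^m$ satisfies
\begin{align*}
 \lambda\coloneqq\frac{|A|}{|G|}=(1+o(1))\frac{m}{10^4\ln m}.
\end{align*}
Since $p>4R$, reduction modulo $p$ is injective on $\Z^m\cap B_{2R}^m$. From now on we view $A$ as a subset of $\F_p^m$.

\begin{claim}\label{CLAIM:two}
Let $\B a,\B b$ be independent uniform elements of $A$. For all non-zero $\gamma_1,\gamma_2\in\F_p$ and all $\B z\in\F_p^m$,
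\begin{align*}
 \mathbb P\left[\gamma_1\B a+\gamma_2\B b+\B z\in A\right]\le\e^{-m/64}.
\end{align*}
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:two}]
Let $D\subseteq\F_p^m$ be the image of $\Z^m\cap B_{R/2}^m$, so $|D|=(1+o(1))2^{-m}|A|$. Suppose that $\B d\notin D$ and $A\cap(A+\B d)\neq\emptyset$. Then $\B d$ has a unique integer representative $\tilde{\B d}\in B_{2R}^m$, and $\|\tilde{\B d}\|>R/2$. The elements of $A\cap(A+\B d)$ come from integer points of $B_R^m\cap(B_R^m+\tilde{\B d})$. By the parallelogram law, these lie within distance $\sqrt{15/16}\,R$ of $\tilde{\B d}/2$. Hence
\begin{align}\label{equ:lens}
 |A\cap(A+\B d)|\le(1+o(1))(15/16)^{m/2}|A|\quad\text{for all }\B d\notin D.
\end{align}

Now let $\B b'$ be a third independent uniform element of $A$, and put $\B x\coloneqq\gamma_1\B a+\gamma_2\B b+\B z$ and $\B d\coloneqq\gamma_2(\B b-\B b')$. Given $\B a$, the points $\B x$ and $\B x-\B d$ are independent and identically distributed. So the Cauchy--Schwarz inequality yields
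\begin{align*}
 \mathbb P[\B x\in A]^2\le\mathbb P[\B x\in A\cap(A+\B d)].
\end{align*}
The vector $\B d$ takes each value with probability at most $1/|A|$, and so does $\B x$ when $\B b$ and $\B b'$ are given. Separating the cases $\B d\in D$ and $\B d\notin D$ and using~\eqref{equ:lens}, we get
\begin{align*}
 \mathbb P[\B x\in A]^2\le(1+o(1))\big(2^{-m}+(15/16)^{m/2}\big)\le\e^{-m/32},
\end{align*}
where the last step holds because $15/16<\e^{-1/16}$.
\end{proof}

Call a set $F\subseteq A$ \emph{free} if it is affinely independent in $\F_p^m$ and its affine span contains no point of $A\setminus F$. Let $M$ be the least even integer with $M\ge10\lambda$.

\begin{claim}\label{CLAIM:free}
For $1\le i\le M$, at least $(1-\e^{-m/100})|A|^i/i!$ subsets of $A$ of size $i$ are free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:free}]
Choose $\B a_1,\ldots,\B a_i\in A$ independently and uniformly, and consider the sums $\gamma_1\B a_1+\cdots+\gamma_i\B a_i$ with at least two non-zero coefficients. There are at most $p^M\le m^{3M}=\e^{(0.003+o(1))m}$ of them. Conditioning on all but two of the points, we see from Claim~\ref{CLAIM:two} that each sum lies in $A$ with probability at most $\e^{-m/64}$. So, with probability at least $1-\e^{-m/100}$, none of them does.

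In that case the affine span of $\B a_1,\ldots,\B a_i$ contains no further point of $A$. Moreover, these $i$ points are distinct and affinely independent, since an affine dependence would be one of our sums with value $\B 0\in A$. Each free set of size $i$ arises from $i!$ sequences, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LEMMA:almost}]
Choose a linear map $\psi\colon\F_p^m\to G$ and an element $g\in G$ independently and uniformly, and let $Z\coloneqq\{\B a\in A\colon\psi(\B a)=g\}$. Since $\psi-g$ is a uniformly random affine map,
\begin{align}\label{equ:independent}
 \mathbb P[F\subseteq Z]=|G|^{-|F|}\quad\text{for every affinely independent }F\subseteq A.
\end{align}
Let $N_0$ count the affinely independent subsets of $Z$ of even size at most $M$, including the empty set. Let $N_1$ count the free subsets of $Z$ of odd size less than $M$. If $Z=\emptyset$, then $N_0-N_1=1$. Otherwise fix $\B a\in Z$. Adding a point of $A$ to a free set, or deleting a point from it, leaves an affinely independent set. So $F\mapsto F\triangle\{\B a\}$ injects the sets counted by $N_1$ into those counted by $N_0$, and $N_0-N_1\ge0$.

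Combining this with~\eqref{equ:independent}, Claim~\ref{CLAIM:free} and Taylor's theorem, we obtain
\begin{align*}
 \mathbb P[Z=\emptyset]\le\E[N_0-N_1]
 \le\sum_{i=0}^M\frac{(-\lambda)^i}{i!}+\e^{-m/100}\e^{\lambda}
 \le\e^{-\lambda}+\frac{\lambda^{M+1}}{(M+1)!}+\e^{\lambda-m/100}\le3\e^{-\lambda}.
\end{align*}
The last step uses $\lambda^{M+1}/(M+1)!\le(\e/10)^{M+1}\le\e^{-\lambda}$ and $\lambda=o(m)$.

The probability on the left is the expected proportion of $G$ that $\psi(A)$ misses. Hence some $\psi$ misses a proportion at most $3\e^{-\lambda}$. Composing it with reduction modulo $p$ proves the lemma with $c=10^{-5}$.
\end{proof}

\section{Concluding remarks}\label{SEC:remarks}

Section~\ref{SEC:almost} serves only to make the proof self-contained. The argument of~\cite{GLPS} instead quotes Lemmas~2 and~4 of Rogers~\cite{Rog59}, which give the following.
\begin{itemize}
 \item[(i)] For large $m$, there is a lattice $\Lambda_0\subseteq\R^m$ with $\vol(B_1^m)/\det(\Lambda_0)\le m$ such that $\Lambda_0+B_1^m$ misses a proportion at most $\e^{-m/8}$ of $\R^m$.
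 \item[(ii)] If $K\subseteq\R^n$ is a convex body and $\Lambda$ is a lattice such that $\Lambda+K$ misses a proportion at most $(n^n+1)^{-1}$ of $\R^n$, then $\Lambda+(1+1/n)K=\R^n$.
\end{itemize}
With these two facts, Lemma~\ref{LEMMA:vertices} and Section~\ref{SEC:main} alone yield $\Theta_n=O(n\ln^{4/3}n)$. Indeed, let $\ell$ be least with $9^\ell\ge\ln n$, and define $k$, $m$ and $s$ as before. Run the proof of Lemma~\ref{LEMMA:shifts} on the torus $G=\R^m/\Lambda_0$, with $X$ the image of $B_1^m$. It shows that, whenever $|S|\ge s$, the complement of $X+\phi(S)$ has measure at most $2^{2^k}\e^{-ms/8}<(n^n+1)^{-1}$. The lattice
\begin{align*}
 \Lambda\coloneqq\left\{(\B y,\B z)\in\R^m\times\Z^k\colon(\B y+\Lambda_0)+\phi(\B z)=0\text{ in }G\right\}
\end{align*}
has the same covolume as $\Lambda_0$. By Lemma~\ref{LEMMA:vertices}, its sum with $B_1^m\times B_{\sqrt\ell}^k$ misses less than a proportion $(n^n+1)^{-1}$ of each slice $\R^m\times\{\B w\}$. Applying (ii) and rescaling as in Section~\ref{SEC:main} gives density $O\big(n(\pi\e/2)^{2\ell}\big)=O(n\ln^{4/3}n)$.

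The remaining loss arises because four extra dimensions multiply the density by $(\pi\e/2)^2$, but multiply the number of usable vertices only by about $256/27$. It would be interesting to know whether, for spheres, the bound $O(n\ln n)$ of~\cite{OAI} has a proof as short as the one given here.

\end{document}
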